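\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\OF}{\mathcal O_F}
\newcommand{\CF}{\mathcal F}
\newcommand{\R}{\mathscr R}
\newcommand{\A}{\mathscr A}
\newcommand{\Sp}{\mathscr S}
\newcommand{\LL}{\mathscr L}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\ph}{\varphi_q}
\newcommand{\an}{\mathrm{an}}
\newcommand{\unr}{\mathrm{unr}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\ncl}{\mathrm{ncl}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\rd}{\mathrm d}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
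\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{Triangulable $\OF$-analytic $(\ph,\Gamma)$-modules of rank $2$\\
without $p$-adic Fourier theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fourquaux and Xie computed the extensions between Lubin--Tate
$(\ph,\Gamma)$-modules of rank $1$ over the Robba ring and classified the
triangulable $\OF$-analytic modules of rank $2$. Their proof, like the later
computation of Colmez, rests on the $p$-adic Fourier theory of Schneider and
Teitelbaum. We give a short proof that needs neither this theory nor a
Lubin--Tate period. They are replaced by one Euclidean division, which
produces a logarithm of the invariant derivation in the convolution algebra
of the Lubin--Tate disc.
\end{abstract}

\tableofcontents

\section*{Introduction}

This paper gives a new proof of the results of Fourquaux and Xie \cite{FX} on
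$(\varphi,\Gamma)$-modules for Lubin--Tate extensions. These results extend
Colmez's classification \cite{tri} from $\Qp$ to its finite extensions.

Let $F/\Qp$ have degree $d$, uniformizer $\pi$ and a residue field with $q$
elements, and let $L/F$ be finite. Let $\CF$ be the Lubin--Tate group of
$\pi$, with coordinate $T$, addition $\oplus$, endomorphisms $[a]$ and
logarithm $t$. Put $\Gamma=\OF^\times$ and $\Gamma_n=1+\pi^n\OF$. The Robba
ring $\R$ over $L$ carries the operators $\ph f=f\circ[\pi]$ and
$\sigma_af=f\circ[a]$, $a\in\Gamma$. A $(\ph,\Gamma)$-module $D$ over $\R$ is
\emph{$\OF$-analytic} if the derived action of $\mathrm{Lie}\,\Gamma=F$ is
$F$-linear. That action is then given by one operator $\nabla$.

Let $H^\bullet(D)$ be the continuous cohomology of the monoid
$G^+=\ph^\N\times\Gamma$, so that $H^1(D)=\Ext(\R,D)$. For $\OF$-analytic $D$,
let $\Ext_\an(\R,D)$ be the subspace of $\OF$-analytic extensions, and put
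\[
H^1_\an(D)=\left(
\frac{\{(m,m')\in D^2:\nabla m=(\ph-1)m'\}}{\{((\ph-1)m,\nabla m):m\in D\}}
\right)^{\Gamma}.
\]

\begin{thm}[{\cite[Theorems 0.1, 0.2]{FX}}]\label{thm:A}
Suppose that $D$ is $\OF$-analytic.
\begin{enumerate}
\item $\Ext(\R,D)/\Ext_\an(\R,D)$ has dimension $(d-1)\dim_LH^0(D)$.
\item $\Ext_\an(\R,D)$ is naturally isomorphic to $H^1_\an(D)$.
\end{enumerate}
\end{thm}

For a continuous character $\delta:F^\times\to L^\times$, let $\R(\delta)$ be
$\R$ with the operators $\delta(\pi)\ph$ and $\delta(a)\sigma_a$. We write
$H^i(\delta)$ and $H^1_\an(\delta)$ for its cohomology. We call $\delta$
\emph{analytic}, of weight $w_\delta\in L$, if
$\delta(a)=\exp(w_\delta\log a)$ for $a$ near $1$. Let $x$ be the inclusion
$F^\times\subset L^\times$, and let $\delta_\unr$ be the character that is
trivial on $\Gamma$ and sends $\pi$ to $q^{-1}$. We write $\N$ for the
integers $\ge0$ and $\Z_+$ for the integers $\ge1$.

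\begin{thm}[{\cite[Theorems 0.3, 0.4]{FX}}]\label{thm:B}
If $\delta$ is not analytic, then $H^1(\delta)=0$. If $\delta$ is analytic,
then
\[
\bigl(\dim_LH^1_\an(\delta),\ \dim_LH^1(\delta)\bigr)=
\begin{cases}
(2,d+1)&\text{if }\delta=x^{-i},\ i\in\N,\\
(2,2)&\text{if }\delta=x^i\delta_\unr,\ i\in\Z_+,\\
(1,1)&\text{otherwise.}
\end{cases}
\]
\end{thm}

The classification uses the following parameters. Let $\Sp$ be the set of
triples $s=(\delta_1,\delta_2,c)$, where $\delta_1,\delta_2$ are analytic
characters and $c$ is a line in $H^1(\delta_1\delta_2^{-1})$. Let $D(s)$ be
the corresponding nonsplit extension of $\R(\delta_2)$ by $\R(\delta_1)$, and
let $\Sp^\an$ be the subset where $c\subset H^1_\an(\delta_1\delta_2^{-1})$.
Theorem \ref{thm:B} describes the fibres of $\Sp$ and $\Sp^\an$ over
$(\delta_1,\delta_2)$. Put
\[
w(s)=w_{\delta_1}-w_{\delta_2},\qquad u(s)=v_\pi(\delta_1(\pi)).
\]
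Define $\Sp_+\subset\Sp$ by the conditions $u(s)=-v_\pi(\delta_2(\pi))\ge0$,
and $\Sp_*\subset\Sp_+$ by $u(s)>0$.

Suppose that $w(s)\in\Z_+$. We write $\LL(s)=\infty$ if
$\delta_1\delta_2^{-1}\ne x^{w(s)}\delta_\unr$, or if the extension $D(s)$
splits after inverting $t$. This is the condition that the $\LL$-invariant of
\cite{FX} be infinite (Remark \ref{rem:L}). Among the $s\in\Sp_+$ with
$w(s)\in\Z_+$ we single out the subsets
\[
\Sp_+^\cris:\ u(s)<w(s),\ \LL(s)=\infty;\qquad
\Sp_+^\ord:\ u(s)=w(s);\qquad
\Sp_+^\ncl:\ u(s)>w(s).
\]
A module of rank $2$ is \emph{triangulable} if it is an extension of two
modules of rank $1$.

\begin{thm}[{\cite[Theorem 0.5]{FX}}]\label{thm:C}
A triangulable $\OF$-analytic module of rank $2$ is a direct sum of two
modules of rank $1$, or is isomorphic to $D(s)$ with $s\in\Sp^\an$. Moreover:
\begin{enumerate}
\item Let $s\in\Sp$. Then $D(s)$ has slope zero exactly when
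$s\in\Sp_+-\Sp_+^\ncl$. In that case it is $\OF$-analytic exactly when
$s\in\Sp^\an$, and its Galois representation is irreducible exactly when
$s\in\Sp_*-(\Sp_+^\ord\cup\Sp_+^\ncl)$.
\item Let $s=(\delta_1,\delta_2,c)$ and $s'=(\delta'_1,\delta'_2,c')$ lie in
$\Sp_+-\Sp_+^\ncl$. When $\delta_1=\delta_1'$, the modules $D(s)$ and $D(s')$
are isomorphic exactly when $s=s'$. When $\delta_1\ne\delta'_1$, they are
isomorphic exactly when
\[
s,s'\in\Sp_+^\cris\cup\Sp_+^\ord,\qquad
\delta'_1=x^{w(s)}\delta_2,\qquad \delta'_2=x^{-w(s)}\delta_1 .
\]
\end{enumerate}
\end{thm}

The hard part is Theorem \ref{thm:B} for a character of arbitrary weight.
Fourquaux and Xie extend scalars to $\mathbb C_p$. There they use the Fourier
theory of Schneider and Teitelbaum \cite{ST} and a period $\Omega$ of $\CF$ to
build operators $\delta(\Omega^{-1}\partial)$, where $\partial=\rd/\rd t$, and
they descend these to $L$ by the Ax--Sen--Tate theorem. This settles the case
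where $v_\pi(\delta(\pi))$ is small. The other cases come from a study of the
maps induced by $\partial$ on cohomology. For $F=\Qp$, Chenevier \cite{Ch} had
shown that such a reduction can be avoided by treating separately the ring
$\R^+$ of functions on the open disc and the quotient $\R/\R^+$. Colmez
\cite[\S5]{LT} gave a computation of this kind for all $F$, over a field
containing $\Omega$. It uses \cite{ST}, and hence Tate's theory of
$p$-divisible groups, to identify $\R/\R^+$ with the locally $F$-analytic
functions on $\OF$.

We keep the d\'evissage of Chenevier and Colmez, but we do not need this
identification. The space $\R/\R^+$ is dual to $\R^+$, so the group law of
$\CF$ makes it an algebra $\A$. In an algebra, one \emph{invertible}
eigenvector of $\Gamma$ identifies its eigenspace with the invariants. To find
one, we divide by the polynomial $[\pi^n](T)$. This shows that the element
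$\xi:f\mapsto f'(0)$ of $\A$ is within $|\pi|^{n-1}$ of an element $\xi_n$
fixed by $\Gamma_n$. On the factor of $\A$ where $\xi$ is invertible,
$(\xi/\xi_n)^w$ therefore converges, and it is an invertible eigenvector of
$\Gamma_n$ of weight $w$. This argument (Section \ref{ss:key}) is the new
step. It uses only finite extensions of $L$.

The other ideas have earlier sources. The algebra dual to a formal group is
classical; see Katz \cite{Ka} and Ardakov--Berger \cite{AB}. Multiplication by
our eigenvector plays the part of the operator $M_\delta$ of \cite{FX}.
Approximating an analytic vector by smooth vectors is a device used by Berger
and Colmez \cite{BC} in Sen theory. The operator used to prove Theorem
\ref{thm:A}(a) is the one that \cite{FX} uses for nonanalytic characters.
Steingart \cite{St} has simplified and extended that comparison to all degrees
by a closely related method. The proof of Theorem \ref{thm:A}(b) is the
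integration argument of \cite[\S4]{FX}, shortened by corestriction as in
\cite[\S2.1]{BF}. Deducing the classification from a list of the submodules of
rank $1$ is the method of \cite{tri} and \cite{FX}.

The paper is arranged as follows. Section \ref{sec:pre} states the general
facts that we quote. Section \ref{sec:A} studies the algebra $\A$. Theorems
\ref{thm:A}, \ref{thm:B} and \ref{thm:C} are proved in Sections
\ref{sec:coh}, \ref{sec:comp} and \ref{sec:tri} respectively.

\section{$(\ph,\Gamma)$-modules over the Robba ring}\label{sec:pre}

\subsection{The rings $\R^+$ and $\R$}\label{ss:rings}

Up to equivariant isomorphism $\R$ does not depend on the coordinate, so we
take $[\pi](T)=\pi T+T^q$. Then $[\pi^n](T)=\pi^nT+\cdots+T^{q^n}$ is a
polynomial congruent to $T^{q^n}$ modulo $\pi$. Its roots are simple and form
a module $\CF[\pi^n]\cong\OF/\pi^n$ \cite{LuT}. Its generators are the torsion
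points of \emph{level} $n$, and $\Gamma/\Gamma_n$ permutes them simply
transitively.

The zeros of $t\in\R^+$ are simple and are the torsion points. We have
$t\circ[a]=at$ and $\rd t/\rd T\in1+T\OF[[T]]$. The derivation
$\partial=\rd/\rd t$ commutes with translations, and it maps $\R^+$ onto
$\R^+$ with kernel $L$. We write $|\sum a_kT^k|_\rho=\sup_k|a_k|\rho^k$.

We use two results of Lazard \cite{La}. First, a nonzero element of $\R$ has
finitely many zeros on each circle, and it is determined up to a unit by its
zeros near $|T|=1$, counted with multiplicity. Second, the $k$-jets of an
element of $\R^+$ at the torsion points can be prescribed freely, subject to
Galois equivariance. Let $C_n$ be the $L$-algebra of
$\mathrm{Gal}(\bar F/L)$-equivariant $\bar F$-valued functions on the points
of level $n$, and put $C=\prod_nC_n/\bigoplus_nC_n$. Since $t$ is a local
parameter at each torsion point, we obtain $(\ph,\Gamma)$-equivariant
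identifications
\begin{equation}\label{eq:polar}
\R/t\R=C,\qquad \R[1/t]/\R=\bigoplus_{j\ge1}C\,t^{-j}.
\end{equation}
Here $C_n$ is the regular representation of $\Gamma/\Gamma_n$.

\subsection{The derived action}\label{ss:der}

A $(\ph,\Gamma)$-module is a finite free $\R$-module $D$ with commuting
continuous semilinear actions of $\ph$ and $\Gamma$, where $\ph(D)$ generates
$D$. A \emph{submodule} of $D$ always means one that is itself a
$(\ph,\Gamma)$-module. We identify $G^+$ with $\OF-\{0\}$ by
$\ph\mapsto\pi$. An extension of $\R$ by $D$, with a lift $v$ of $1$,
corresponds to the cocycle $g\mapsto(g-1)v$.

The module $D$ is defined on some annulus $r\le|T|<1$. For a closed interval
$I\subset[r,1)$, let $D^I$ be the Banach space of its sections over
$|T|\in I$. The following is standard \cite[\S2.1]{KR}. There are operators
$\nabla_\beta$ on $D$, depending $\Qp$-linearly on $\beta\in F$ and bounded on
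each $D^I$, such that $\sigma_{\exp\beta}=\exp\nabla_\beta$ on $D^I$ for
$\beta$ small (depending on $I$). They commute with $G^+$ and with morphisms,
and they satisfy the Leibniz rule. On $\R$ we have
$\nabla_\beta=\beta t\partial$.

Put $\nabla=\nabla_1$. It follows that
\[
N_\beta=\nabla_\beta-\beta\nabla
\]
is an $\R$-\emph{linear} endomorphism of the $(\ph,\Gamma)$-module $D$. By
definition, $D$ is $\OF$-analytic if all $N_\beta$ vanish. On $\R(\delta)$ the
$N_\beta$ are scalars, and they all vanish exactly when $\delta$ is analytic.

\subsection{Slopes and Galois representations}\label{ss:gal}

These facts are not used in the proofs of Theorems \ref{thm:A} and
\ref{thm:B}. We normalize degrees by $\deg\R(\delta)=v_\pi(\delta(\pi))$.

\begin{itemize}
\item[(K)] A module of rank $1$ is \'etale, or of slope zero, exactly when its
degree is $0$. A module of rank $2$ is \'etale exactly when its degree is $0$
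and it has no submodule of rank $1$ and negative degree.
\item[(G)] There is a fully faithful functor $V$ from \'etale modules over
$\R$ to $L$-representations of $G_F$. It preserves ranks and reflects exact
sequences. Every character of $G_F$ is $V(\R(\delta))$ for some $\delta$ with
$v_\pi(\delta(\pi))=0$.
\end{itemize}

Statement (K) is Kedlaya's slope theorem \cite[Theorem 1.7.1]{Ke}; the slope
filtration is unique, hence $\Gamma$-stable. In (G), the functor is the
equivalence of Kisin and Ren \cite[Theorem 1.6]{KR}, applied to the completion
of the \'etale model over the field of bounded elements of $\R$. Full
faithfulness follows from \cite[Propositions 1.2.6, 1.2.7]{Ke}, and the last
assertion is local class field theory. A representation in the essential image
of $V$ is called \emph{overconvergent}.

After an unramified twist, (K) and (G) show that every module of rank $1$ is
some $\R(\delta)$.

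\section{The algebra $\A$}\label{sec:A}

\subsection{Convolution}

Let $\A$ be the continuous dual of $\R^+$. It is the union, as $\rho\to1^-$,
of the Banach spaces $\A_\rho$ defined by the norms
\[
\|\mu\|_\rho=\sup_{k\ge0}|\mu(T^k)|\rho^{-k},
\]
and these norms decrease as $\rho$ increases. Define a product by
\[
(\mu\nu)(f)=(\mu\otimes\nu)\bigl(f(T_1\oplus T_2)\bigr).
\]
The series $(T_1\oplus T_2)^k$ has integral coefficients and no term of total
degree $<k$. Hence $\|\mu\nu\|_\rho\le\|\mu\|_\rho\|\nu\|_\rho$, and each
$\A_\rho$ is a commutative Banach algebra. The evaluation maps satisfy
$\ev_\zeta\ev_{\zeta'}=\ev_{\zeta\oplus\zeta'}$, and $\ev_0=1$. For
$a\in\OF$, the formula $([a]_*\mu)(f)=\mu(f\circ[a])$ defines an algebra
endomorphism of each $\A_\rho$, of norm at most $1$. In this section $\Gamma$
acts on $\A$ by the maps $[a]_*$.

We need two elements of $\A$:
\[
\xi:f\mapsto f'(0),\qquad e=1-\frac1q\sum_{\eta\in\CF[\pi]}\ev_\eta .
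\]
We have $(\xi\mu)(f)=\mu(\partial f)$ and $[a]_*\xi=a\xi$. The element $e$ is
a nonzero idempotent fixed by $\Gamma$, so $e\A$ is an algebra with identity
$e$.

\begin{lem}\label{lem:basic}
The element $e\xi$ is invertible in $e\A$, and $(e\A)^\Gamma=Le$.
\end{lem}

\begin{proof}
The form $e$ kills constants. So $z(f)=e(\int f\,\rd t)$ defines an element
$z\in\A$, and $\xi z=e$. Thus $ez$ is an inverse of $e\xi$.

Let $\mu\in(e\A)^\Gamma$. Differentiating $\mu(\sigma_af)=\mu(f)$ shows that
$\mu$ kills $t\partial\R^+=t\R^+$. Choose $\rho\in|\bar F^\times|$ with
$\mu\in\A_\rho$. For $n$ large, $t/[\pi^n](T)$ has no zero in the disc
$|T|\le\rho$, so its inverse is a limit of polynomials for $|\cdot|_\rho$.
Hence $\mu$ kills $[\pi^n](T)\R^+$, that is,
$\mu=\sum_{\zeta\in\CF[\pi^n]}b_\zeta\ev_\zeta$ with $b_\zeta\in\bar F$. By
invariance, $b_\zeta$ depends only on the level of $\zeta$. So $\mu$ is a
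linear combination of the sums $\sum_{\zeta\in\CF[\pi^j]}\ev_\zeta$ with
$0\le j\le n$. Multiplication by $e$ kills those with $j\ge1$, and therefore
$\mu=e\mu\in Le$.
\end{proof}

We write $\xi^{-1}$ for the inverse of $e\xi$ in $e\A$.

\subsection{The $L[\Gamma]$-module $e\A$}\label{ss:key}

Put $\rho_n=|\pi|^{1/q^n}$.

\begin{lem}\label{lem:log}
For $n$ large there are elements $\ell_n\in e\A_{\rho_n}$ such that
$\|\ell_n\|_{\rho_n}\to0$ and
\[
[a]_*\ell_n=\ell_n+(\log a)\,e\qquad(a\in\Gamma_n).
\]
\end{lem}

\begin{proof}
For a polynomial $f$, write $f=[\pi^n](T)\,g+r$ with $\deg r<q^n$, and put
$\xi_n(f)=r'(0)$. The remainder $r$ is determined by the values of $f$ on
$\CF[\pi^n]$. So $\xi_n$ is an element of $\A$ fixed by $\Gamma_n$.

The norm $|[\pi^n](T)|_{\rho_n}=|\pi|$ is attained by the leading term, so
long division gives $|g|_{\rho_n}\le|\pi|^{-1}|f|_{\rho_n}$. Since
$f'(0)-r'(0)=\pi^ng(0)$, we get
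\[
\|\xi-\xi_n\|_{\rho_n}\le|\pi|^{n-1}.
\]
The norms $\|\xi^{-1}\|_{\rho_n}$ are bounded for $n$ large. Hence
$h_n=e-\xi^{-1}\xi_n=\xi^{-1}(\xi-\xi_n)$ satisfies $\|h_n\|_{\rho_n}\to0$. In
the Banach algebra $e\A_{\rho_n}$ put
\[
\ell_n=-\log(\xi^{-1}\xi_n)=\sum_{k\ge1}h_n^k/k .
\]
Then $\|\ell_n\|_{\rho_n}\to0$. For $a\in\Gamma_n$ the map $[a]_*$ multiplies
$\xi^{-1}\xi_n$ by $a^{-1}$, which gives the formula.
\end{proof}

\begin{prop}\label{prop:key}
\leavevmode
\begin{enumerate}
\item For every analytic character $\theta$, the space
$\{\mu\in e\A:[a]_*\mu=\theta(a)\mu\text{ for all }a\in\Gamma\}$ is a line
$LY_\theta$.
\item There is $\ell\in e\A$ with $[a]_*\ell=\ell+(\log a)e$ for all
$a\in\Gamma$. Its class is a basis of $(e\A/Le)^\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) For $n$ large, $y=\exp(w_\theta\ell_n)$ converges to a unit of
$e\A_{\rho_n}$, and $[a]_*y=\theta(a)y$ for $a\in\Gamma_n$. Fix such an $n$.

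The dimension in question is unchanged by a finite extension of $L$. So we may
assume that $L$ contains $\CF[\pi^n]$ and the $q^n$-th roots of unity. The
$\ev_\zeta$ then span a copy of the group algebra of $\CF[\pi^n]$ in $\A$. In
it, $e$ is the sum of the primitive idempotents attached to the characters
that are nontrivial on $\CF[\pi]$. These characters are the generators of the
dual of $\CF[\pi^n]$, which is free of rank $1$ over $\OF/\pi^n$. So
$\Gamma/\Gamma_n$ permutes these idempotents simply transitively. Let
$\varepsilon$ be one of them, and put
\[
Y_\theta=\sum_{a\in\Gamma/\Gamma_n}\theta(a)^{-1}[a]_*(\varepsilon y).
\]
The terms do not depend on the representatives $a$, so $Y_\theta$ lies in the
eigenspace. It is a unit of $e\A=\prod_a([a]_*\varepsilon)\A$, because each of
its components is a unit. The eigenspace is therefore
$Y_\theta\cdot(e\A)^\Gamma=LY_\theta$.

(b) Let $\ell$ be the average of $[a]_*\ell_n-(\log a)e$ over
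$a\in\Gamma/\Gamma_n$. It transforms as stated, so $\ell\notin Le$. Suppose
that $\mu\in e\A$ satisfies $[a]_*\mu=\mu+h(a)e$ for all $a\in\Gamma$. Then
$h:\Gamma\to L$ is a homomorphism. Choose $f\in\R^+$ with $e(f)=1$, so that
$h(a)=\mu(\sigma_af-f)$. For $a\in\Gamma_1$ of infinite order,
\[
\frac{h(a)}{\log a}=\lim_{k\to\infty}\frac{h(a^{p^k})}{\log a^{p^k}}
=\mu(t\partial f).
\]
So $h=b\log$ with $b=\mu(t\partial f)$, and $\mu-b\ell\in(e\A)^\Gamma=Le$.
\end{proof}

\subsection{The identification of $\R/\R^+$ with $\A$}

Let $\res(f\,\rd T)$ be the coefficient of $T^{-1}$ in $f$. For $m\in\R$ and
$f\in\R^+$ put $\mu_m(f)=\res(mf\,\rd t)$. If
$m\,\rd t=\sum b_kT^{-k-1}\rd T$, then $\mu_m(T^k)=b_k$. As $\rd t/\rd T$ is a
unit of $\R^+$, the map $m\mapsto\mu_m$ identifies $\R^-=\R/\R^+$ with $\A$.
Define operators $P$ and $S$ on $\A$ by
\[
P=[\pi]_*,\qquad S\mu_m=\frac\pi q\,\mu_{\ph m}.
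\]

\begin{lem}\label{lem:res}
We have $\mu_{\partial m}=-\xi\mu_m$ and
$\mu_{\sigma_am}=a^{-1}[a]_*^{-1}\mu_m$. Moreover $PS\mu=\mu$ and
$SP\mu=(1-e)\mu$. In particular $\ker P=e\A$ and $e\cdot S\A=0$.
\end{lem}

\begin{proof}
The forms of residue $0$ are the exact forms. This gives the first formula.

Let $g$ be one of the series $[a](T)$, $T\oplus\eta$ with $\eta\in\CF[\pi]$,
or $[\pi](T)$, and let $k$ be $1$, $1$ or $q$ respectively. Near $|T|=1$ we
can write $g=bT^k(1+h)$ with $b$ constant and $|h|<1$, so $\res(\rd g/g)=k$.
Substitution of $g$ preserves exact forms, so it multiplies all residues by
$k$. Thus
\[
\res(\sigma_a(f)\,\rd t)=a^{-1}\res(f\,\rd t),\qquad
\res(\ph(f)\,\rd t)=\frac q\pi\res(f\,\rd t),
\]
and $\res(f\,\rd t)$ is unchanged when $f$ is translated by $\eta$. The
formula for $\sigma_a$ follows.

Now let $f$ be a polynomial. The series $T\oplus\eta$ are the roots $X$ of
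$X^q+\pi X=[\pi](T)$. By the theorem on symmetric functions,
$q^{-1}\sum_\eta f(T\oplus\eta)=\ph(\psi f)$ for a unique polynomial $\psi f$.
Averaging over the translations gives
\[
\res(\ph(m)f\,\rd t)=\res(\ph(m\,\psi f)\,\rd t)=\frac q\pi\,\mu_m(\psi f).
\]
So $(S\mu)(f)=\mu(\psi f)$. Hence $(PS\mu)(f)=\mu(\psi\ph f)=\mu(f)$ and
$(SP\mu)(f)=\mu(\ph\psi f)=((1-e)\mu)(f)$. Polynomials are dense in $\R^+$, so
the lemma follows.
\end{proof}

\section{Cohomology of $\OF$-analytic $(\ph,\Gamma)$-modules}\label{sec:coh}

\begin{proof}[Proof of Theorem \ref{thm:A}(a)]
Let $E$ be an extension of $\R$ by $D$, and let $v$ lift $1$. The endomorphism
$N_\beta$ of $E$ vanishes on $D$ and on $E/D$. So $N_\beta v$ lies in $H^0(D)$
and does not depend on $v$. Sending $E$ to $\beta\mapsto N_\beta v$ gives a
linear map
\[
\Ext(\R,D)\longrightarrow\Hom_{\Qp}(F/\Qp,H^0(D))
\]
with kernel $\Ext_\an(\R,D)$. It is surjective, because a homomorphism $h$ is
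the image of the cocycle $\ph\mapsto0$, $\sigma_a\mapsto h(\log a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(b)]
Send an $\OF$-analytic extension to the class of $((\ph-1)v,\nabla v)$. This
class does not depend on the lift $v$. Since $\sigma_av$ is another lift, the
class is $\Gamma$-invariant.

If the class is zero, we can choose $v$ with $\ph v=v$ and $\nabla v=0$. Then
some $\Gamma_n$ fixes $v$ on one closed annulus, hence everywhere. The average
of $v$ over $\Gamma/\Gamma_n$ splits the extension.

Conversely, let $(m,m')$ represent an invariant class. Take $r$ close to $1$,
with $D$, $m$ and $m'$ defined on $r\le|T|<1$, and put $I=[r,r^{1/q^2}]$. For
$n$ large,
\[
c(a)=\sum_{k\ge1}\frac{(\log a)^k}{k!}\nabla^{k-1}m'
\]
is a continuous cocycle $\Gamma_n\to D^I$. From $\nabla m=(\ph-1)m'$ we get
\[
c(a)=\ph c(a)-(\sigma_a-1)m\qquad\text{on }[r^{1/q},r^{1/q^2}].
\]
The right side is defined on $[r^{1/q},r^{1/q^3}]$, so it extends $c(a)$.
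Repeating this extends $c(a)$ to $[r,1)$, continuously in $a$, and the
identities persist by analytic continuation.

Let $X$ be a set of representatives of $\Gamma/\Gamma_n$. For $a\in\Gamma$ and
$b\in X$ write $ab=b'a_b$ with $b'\in X$ and $a_b\in\Gamma_n$. The
corestriction formulas
\[
\ph\mapsto\frac1{|X|}\sum_{b\in X}\sigma_bm,\qquad
\sigma_a\mapsto\frac1{|X|}\sum_{b\in X}\sigma_{b'}c(a_b)
\]
define a cocycle of $G^+$. In the corresponding extension,
$\nabla_\beta v=\beta|X|^{-1}\sum_b\sigma_bm'$. So this extension is
$\OF$-analytic. Its class is that of the average of the pairs
$\sigma_b(m,m')$, which is the class of $(m,m')$.
\end{proof}

\begin{prop}\label{prop:nonan}
If $\delta$ is not analytic, then $H^1(\delta)=0$.
\end{prop}

\begin{proof}
Some $N_\beta$ acts on $\R(\delta)$ by a scalar $b\ne0$. On any extension of
$\R$ by $\R(\delta)$, the map $b^{-1}N_\beta$ is an equivariant retraction
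onto $\R(\delta)$.
\end{proof}

\begin{cor}[{\cite[Theorem 0.6]{FX}}]
If $d\ge2$, some $2$-dimensional $L$-representation of $G_F$ is not
overconvergent.
\end{cor}

\begin{proof}
The character with $\delta(\pi)=1$ and $\delta|_\Gamma=N_{F/\Qp}$ is not
analytic. Tate's Euler characteristic formula \cite{Ta} gives
$\dim_LH^1(G_F,V(\R(\delta)))\ge d$. By (G) and Proposition \ref{prop:nonan},
no nonzero class is overconvergent.
\end{proof}

\section{Computation of $H^0(\delta)$ and $H^1(\delta)$}\label{sec:comp}

In this section $\delta$ is analytic. The sequence
$0\to\R^+(\delta)\to\R(\delta)\to\R^-(\delta)\to0$ splits as a sequence of
topological vector spaces, so it gives a long exact sequence in cohomology.

A commutative monoid acts trivially on its own cohomology. We use this in the
following form.
\begin{itemize}
\item[($*$)] The cohomology of $G^+$ or $\Gamma$ with values in $M$ vanishes
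if some $g-1$ is a topological automorphism of $M$.
\end{itemize}

\subsection{The cohomology of $\R^+(\delta)$}

\begin{lem}\label{lem:plus}
Let $\alpha\in L^\times$. If $\alpha=\pi^{-i}$ with $i\in\N$, then
$\R^+=Lt^i\oplus\ker\xi^i$, and $\alpha\ph-1$ is zero on the first summand and
a topological automorphism of the second. Otherwise $\alpha\ph-1$ is a
topological automorphism of $\R^+$.
\end{lem}

\begin{proof}
This is the usual argument of \cite{tri}. The recursion
$[\pi^{n+1}]=\pi[\pi^n]+[\pi^n]^q$ gives $|[\pi^n](T)|_\rho=O(|\pi|^n)$ for
fixed $\rho<1$. Choose $k$ with $|\alpha\pi^k|<1$. Then
$\sum_n(\alpha\ph)^n$ converges on $T^k\R^+$ to a continuous inverse of
$1-\alpha\ph$. To conclude, note that
$\R^+=\bigoplus_{j<k}Lt^j\oplus T^k\R^+$, that $\ph t^j=\pi^jt^j$, and that
$\xi^i(f)=(\partial^if)(0)$.
\end{proof}

\begin{cor}\label{cor:plus}
If $\delta=x^{-i}$ with $i\in\N$, then $H^0(\R^+(\delta))=Lt^i$ and
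$\dim_LH^1(\R^+(\delta))=d+1$. For all other $\delta$, the cohomology of
$\R^+(\delta)$ vanishes in every degree.
\end{cor}

\begin{proof}
The summands in Lemma \ref{lem:plus} are $G^+$-stable. By ($*$), only $Lt^i$
can contribute, and only when $G^+$ acts trivially on it, that is, when
$\delta=x^{-i}$. The continuous homomorphisms $G^+\to L$ form a space of
dimension $d+1$.
\end{proof}

\subsection{The cohomology of $\R^-(\delta)$}

Put $\theta=\delta\,(x\delta_\unr)^{-1}$ and $\lambda=\theta(\pi)$. By Lemma
\ref{lem:res}, $\R^-(\delta)$ is $\A$ with the action
\[
\ph=\lambda S,\qquad\sigma_a=\theta(a)[a]_*^{-1}.
\]
In this subsection invariants refer to this action.

\begin{prop}\label{prop:minus}
We have $H^0(\R^-(\delta))=0$. If $\theta=x^k$ with $k\in\N$, then
$H^1(\R^-(\delta))$ has dimension $2$. Otherwise it has dimension $1$, and it
is spanned by the cocycle $\ph\mapsto Y_\theta$, $\sigma_a\mapsto0$.
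\end{prop}

\begin{proof}
Put $U=L\xi^k$ if $\lambda=\pi^k$ with $k\in\N$, and $U=0$ otherwise. The
transpose of Lemma \ref{lem:plus}, for $\alpha=\lambda^{-1}$, gives
\begin{equation}\label{eq:U}
\ker(\lambda-P)=U,\qquad\A=U\oplus(\lambda-P)\A .
\end{equation}
Let $\Phi=\lambda S-1$. By Lemma \ref{lem:res} we have $P\Phi=\lambda-P$, and
$\Phi\nu=(SP-1)\nu=-e\nu$ for $\nu\in U$. As $e\xi^k\ne0$, it follows that
$\Phi$ is injective. So $H^0$ vanishes, and $c\mapsto c(\ph)$ embeds
$H^1(\R^-(\delta))$ in $(\A/\Phi\A)^\Gamma$.

We claim that the inclusions of $e\A$ and $U$ induce an isomorphism of
$\Gamma$-modules
\begin{equation}\label{eq:coker}
(e\A/eU)\oplus U\xrightarrow{\ \sim\ }\A/\Phi\A .
\end{equation}
Given $\mu\in\A$, use \eqref{eq:U} to write
$P\mu=\lambda\mu_0+(\lambda-P)\nu$ with $\mu_0\in U$. Then
$\mu-\mu_0-\Phi\nu\in\ker P=e\A$, which proves surjectivity. Next suppose that
$\mu_1+\mu_0=\Phi\nu$ with $\mu_1\in e\A$ and $\mu_0\in U$. Applying $P$ gives
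$\lambda\mu_0=(\lambda-P)\nu$. So $\mu_0=0$ and $\nu\in U$, and then
$\mu_1=-e\nu\in eU$. This proves the claim.

Suppose that $\theta$ is not of the form $x^k$ with $k\in\N$. Then
$U\cong eU$ is zero or a nontrivial character of $\Gamma$. By ($*$) and
Proposition \ref{prop:key}(a), the invariants of \eqref{eq:coker} are
$(e\A)^\Gamma=LY_\theta$. The cocycle in the statement realizes this line.

Suppose that $\theta=x^k$ with $k\in\N$. Multiplication by the unit $e\xi^k$
and Proposition \ref{prop:key}(b) show that the invariants of \eqref{eq:coker}
have the basis $\xi^k\ell$, $\xi^k$. We have $\sigma_a\xi^k=\xi^k$ and
\[
(\sigma_a-1)(\xi^k\ell)=-(\log a)\,e\xi^k=\Phi\bigl((\log a)\xi^k\bigr).
\]
So both basis vectors come from continuous cocycles, namely
$(\ph\mapsto\xi^k\ell,\ \sigma_a\mapsto(\log a)\xi^k)$ and
$(\ph\mapsto\xi^k,\ \sigma_a\mapsto0)$.
\end{proof}

\subsection{The cohomology of $\R(\delta)$}

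Corollary \ref{cor:plus} and Proposition \ref{prop:minus} give $H^0(\delta)$
at once.

\begin{cor}\label{cor:H0}
We have $H^0(x^{-i})=Lt^i$ for $i\in\N$, and $H^0(\delta)=0$ for all other
analytic $\delta$. In particular $\R(\delta)$ determines $\delta$, and its
automorphisms are the nonzero scalars.
\end{cor}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Proposition \ref{prop:nonan}, Theorem \ref{thm:A} and Corollary
\ref{cor:H0}, it remains to find $\dim_LH^1(\delta)$ for analytic $\delta$. We
have an exact sequence
\[
0\to H^1(\R^+(\delta))\to H^1(\delta)\to H^1(\R^-(\delta))\to
H^2(\R^+(\delta)).
\]
If $\delta$ is not of the form $x^{-i}$ with $i\in\N$, the outer terms vanish.
Proposition \ref{prop:minus} then gives the result, because $\theta=x^k$ means
$\delta=x^{k+1}\delta_\unr$.

Let $\delta=x^{-i}$ with $i\in\N$. The first term has dimension $d+1$, and we
may take $Y_\theta=\xi^{-i-1}$. We must show that the generator of
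$H^1(\R^-(\delta))$ does not lift. If it did, there would be a cocycle $c$
with $c(\Gamma)\subset\R^+$ such that $m=c(\ph)$ satisfies
$\mu_m=\xi^{-i-1}$. In terms of the untwisted operators on $\R$,
\[
(a^{-i}\sigma_a-1)m=(\pi^{-i}\ph-1)c(\sigma_a)\in\ker\xi^i .
\]
Applying $\partial^i$, we find that
\begin{equation}\label{eq:van}
(\sigma_a-1)\partial^im\in T\R^+\qquad(a\in\Gamma).
\end{equation}

Put $b=q^{-1}\log(\ph(T)/T^q)\in\R$. For $f\in\R^+$ we have
$\res(f\,\rd b)=q^{-1}\sum_{\eta\in\CF[\pi]}f(\eta)-f(0)$. Thus
$\mu_{\partial b}=-e$, while $\mu_{\partial^{i+1}m}=(-1)^{i+1}e$. So the
derivative of $\partial^im-(-1)^ib$ lies in $\R^+$, and hence so does this
element. As $(\sigma_a-1)\R^+\subset T\R^+$, it follows from \eqref{eq:van}
that $(\sigma_a-1)b\in T\R^+$. But for $a\in\Gamma_1$ the function
\[
(\sigma_a-1)b=(q^{-1}\ph-1)\log\bigl([a](T)/T\bigr)
\]
takes the value $(q^{-1}-1)\log a$ at $0$. This is a contradiction when $a$
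has infinite order.
\end{proof}

\section{Triangulable modules of rank $2$}\label{sec:tri}

All characters in this section are analytic.

\begin{lem}\label{lem:ideal}
The submodules of rank $1$ of $\R(\delta)$ are the
$t^k\R(\delta)\cong\R(x^k\delta)$ with $k\in\N$.
\end{lem}

\begin{proof}
Let $f$ generate such a submodule. Choose finitely many topological generators
$a$ of $\Gamma$. Near $|T|=1$, the order of vanishing of $f$ is invariant
under $[\pi]$ and under these maps $[a]$. One of the $a$ has infinite order,
and $[a]$ permutes the finitely many zeros on each circle. So each zero near
$|T|=1$ is killed by some $[a^j-1]$ with $j\ge1$, and is a torsion point. The
generators act transitively on each level, and $[\pi]$ maps level $n+1$ to
level $n$. Hence $f$ has the same order $k$ at all points of large level, and
$f\R=t^k\R$.
\end{proof}

Let $K(\delta)\subset H^1(\delta)$ be the space of classes that become trivial
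after inverting $t$. Thus its cocycles have the form $g\mapsto(g-1)f$ with
$f\in\R(\delta)[1/t]$.

\begin{prop}\label{prop:K}
Put $w=w_\delta$. If $w\in\Z_+$ and $\delta\ne x^w$, then $K(\delta)$ is a
line. Otherwise $K(\delta)=0$. For a cocycle with nonzero class in
$K(\delta)$, the element $f$ is unique, and $t^wf$ lies in $\R$ and is
invertible modulo $t$.
\end{prop}

\begin{proof}
Put $X=\R(\delta)[1/t]$. By \eqref{eq:polar}, $X/\R(\delta)$ is the direct sum
of the twists $C(\chi)$, where $\chi=x^{-j}\delta$ and $j\ge1$.

An invariant of $C(\chi)$ is given by a function $h$ with
$\chi(g)h([g]\zeta)=h(\zeta)$ for each $g\in G^+$ and all $\zeta$ of large
level. As $\Gamma$ is topologically finitely generated, one bound on the level
works for all $g\in\Gamma$. So $h\ne0$ forces $\chi$ to be trivial on some
$\Gamma_n$, that is, $j=w$. If $j=w$, the condition for $\Gamma$ defines a line
in the regular representation $C_n$ for each large $n$. The condition for
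$\pi$ maps each of these lines isomorphically to the next. A nonzero function
in one of these lines vanishes nowhere on its level.

Hence $H^0(X/\R(\delta))=0$ if $w\notin\Z_+$. If $w\in\Z_+$, it is a line
spanned by $ht^{-w}$, where $h$ is a unit of $C=\R/t\R$.

If $f\in X$ is invariant modulo $\R(\delta)$, the cocycle $g\mapsto(g-1)f$ is
continuous, because multiplication by $t$ is a closed embedding on each
annulus. Therefore
\[
K(\delta)=\operatorname{coker}\bigl(H^0(X)\to H^0(X/\R(\delta))\bigr).
\]
Let $w\in\Z_+$. Apply Corollary \ref{cor:H0} to the modules
$t^{-k}\R(\delta)$. It shows that $H^0(X)=Lt^{-w}$ if $\delta=x^w$, and that
$H^0(X)=0$ otherwise. All the assertions follow.
\end{proof}

\begin{rem}\label{rem:L}
In \cite{FX}, the $\LL$-invariant is $\infty$ by convention when
$H^1_\an(\delta)$ is a line. For $\delta=x\delta_\unr$, it is $\infty$ on a
line defined as the span of the coboundary of an element of
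$t^{-1}\R(\delta)$. That line is $K(\delta)$. For $\delta=x^w\delta_\unr$ with
$w\ge2$, the invariant is pulled back along
$\R(\delta)\subset t^{1-w}\R(\delta)\cong\R(x\delta_\unr)$, and so is
$K(\delta)$. Thus our condition $\LL(s)=\infty$ agrees with that of \cite{FX}.
\end{rem}

For $s=(\delta_1,\delta_2,c)\in\Sp$ write $\delta=\delta_1\delta_2^{-1}$ and
$w=w(s)$. We call $s$ \emph{special} if $c=K(\delta)$. By Theorem \ref{thm:B}
and Proposition \ref{prop:K},
\begin{equation}\label{eq:special}
s\text{ is special}\iff w\in\Z_+,\quad\delta\ne x^w\quad\text{and}\quad
\LL(s)=\infty .
\end{equation}

\begin{prop}\label{prop:sub}
If $s$ is not special, the submodules of rank $1$ of $D(s)$ are the
$t^k\R(\delta_1)$ with $k\in\N$. If $s$ is special, there is exactly one
further family $t^kM$, $k\in\N$, and
\[
M\cong\R(x^w\delta_2)\not\cong\R(\delta_1),\qquad
D(s)/M\cong\R(x^{-w}\delta_1).
\]
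\end{prop}

\begin{proof}
Let $\tilde c$ be a cocycle whose class spans $c$. Then $D(s)$ has a basis
$v_1,v_2$ with
\[
gv_1=\delta_1(g)v_1,\qquad gv_2=\delta_2(g)(v_2+\tilde c(g)v_1)\qquad
(g\in G^+).
\]
Lemma \ref{lem:ideal} lists the submodules of rank $1$ inside $\R v_1$. Any
other one maps isomorphically onto some $t^k\R(\delta_2)$. So it is generated
by $t^k(v_2-fv_1)$, where $t^kf\in\R$ and $G^+$ acts on $v_2-fv_1$ through
$\delta_2$. The last condition says that $\tilde c(g)=(g-1)f$ in
$\R(\delta)[1/t]$.

By Proposition \ref{prop:K}, such an $f$ exists exactly when $s$ is special.
It is then unique, and $t^kf\in\R$ means $k\ge w$. This gives the family, with
$M$ generated by $v=t^wv_2-t^wfv_1$. We have $x^w\delta_2\ne\delta_1$ because
$\delta\ne x^w$. Finally, $t^wf$ is invertible modulo $t$, so the coordinates
of $v$ generate the unit ideal. Hence $D(s)/M$ is free of rank $1$, and its
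character is read off from $\det D(s)=\R(\delta_1\delta_2)$.
\end{proof}

\begin{cor}\label{cor:iso}
Let $s,s'\in\Sp$. If $\delta_1=\delta_1'$, then $D(s)\cong D(s')$ exactly when
$s=s'$. If $\delta_1\ne\delta_1'$, then $D(s)\cong D(s')$ exactly when $s$ and
$s'$ are special, $\delta_1'=x^w\delta_2$ and $\delta_2'=x^{-w}\delta_1$.
\end{cor}

\begin{proof}
An isomorphism $D(s')\to D(s)$ sends $\R(\delta'_1)$ onto a maximal submodule
of rank $1$, hence onto $\R(\delta_1)$ or $M$. If $\delta_1'=\delta_1$, the
image is $\R(\delta_1)$. Corollary \ref{cor:H0} then gives
$\delta_2'=\delta_2$ and $c'=c$. If $\delta_1'\ne\delta_1$, the image is $M$.
So $s$ is special and the characters are as stated. By symmetry $s'$ is
special too.

Conversely, let $s$ and $s'$ be special, with characters as stated. View
$D(s)$ as an extension of $\R(\delta_2')$ by $M\cong\R(\delta'_1)$. It does not
split: a complement of $M$ would be a maximal submodule of rank $1$, hence
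equal to $\R(\delta_1)$, whereas $\delta_2'\ne\delta_1$. So $D(s)\cong D(s'')$
for some $s''=(\delta_1',\delta_2',c'')$. This module has two maximal
submodules of rank $1$, so $s''$ is special. Thus
$c''=K(\delta_1'\delta_2'^{-1})=c'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Every module of rank $1$ comes from a character, and $\OF$-analyticity passes
to submodules and quotients and is preserved by analytic twists. With Theorem
\ref{thm:A}(b), this proves the opening assertion, and it shows that $D(s)$ is
$\OF$-analytic exactly when $s\in\Sp^\an$.

Next, every $s\in\Sp_+^\ord\cup\Sp_+^\ncl$ is special. Indeed, for such $s$ we
have $v_\pi(\delta(\pi))=2u(s)>w$. So $\delta$ is neither $x^w$ nor
$x^w\delta_\unr$, and \eqref{eq:special} applies.

(a) By (K), slope zero forces $s\in\Sp_+$. For $s\in\Sp_+$, Proposition
\ref{prop:sub} lists the degrees of the submodules of rank $1$. They are the
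numbers $u(s)+k$ and, if $s$ is special, the numbers $w-u(s)+k$, with
$k\in\N$. One of these is negative exactly when $s\in\Sp_+^\ncl$. By (K), this
proves the criterion for slope zero.

Suppose now that $D(s)$ has slope zero. By (G), its Galois representation is
reducible exactly when $D(s)$ has a submodule of rank $1$ and degree $0$. By
the same list, this means that $u(s)=0$ or $s\in\Sp_+^\ord$.

(b) By \eqref{eq:special}, a point of $\Sp_+-\Sp_+^\ncl$ is special exactly
when it lies in $\Sp_+^\cris\cup\Sp_+^\ord$ and $\delta\ne x^w$. Suppose that
$\delta_1'=x^w\delta_2$ and $\delta_2'=x^{-w}\delta_1$. Then $w(s')=w$, and
each of the conditions $\delta_1\delta_2^{-1}\ne x^w$ and
$\delta_1'\delta_2'^{-1}\ne x^w$ is equivalent to $\delta_1\ne\delta_1'$. So
(b) follows from Corollary \ref{cor:iso}.
\end{proof}

\end{document}
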